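# Sharp bounds for random multiplicatively weighted Voronoi diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Raichel proved that the multiplicative Voronoi diagram of $n$ uniform points in a square, with arbitrary weights, has expected complexity $O(n)$ inside the square. We prove a linear bound for the entire diagram, for every convex body in every fixed dimension. In the plane we find the optimal constant: the expected number of vertices is at most $(2+o(1))n$, uniformly over all weights. For arbitrary planar densities, and for arbitrary planar sites with random weights, we show that the worst-case expected complexity is $\Theta(n\log n)$. This improves the $O(n\log^2 n)$ bound of Har-Peled and Raichel and rules out a linear bound in that generality.

## 1. Introduction

Let $p_1,\dots,p_n\in\mathbb R^d$ be distinct sites with weights $w_i>0$, and put $f_i(x)=w_i|x-p_i|$. The *label* of a point $x$ is the set of indices minimizing $f_i(x)$. A *face* of the multiplicative Voronoi diagram is a connected component of the set of points with a given label. The *complexity* $\mathcal C$ is the number of faces of all dimensions in the whole space, so $\mathcal C\ge n$. In the plane, $V$ denotes the number of vertices. The order-$k$ diagram partitions space according to the set of $k$ nearest sites in weighted distance.

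### Previous results

The worst-case planar complexity is $\Theta(n^2)$ [AE]. The best bounds we know of for random inputs are the following.

* Fan and Raichel [FR] prove an expected bound of $O(n)$ for arbitrary weights and uniform sites in a square. They count only the part of the diagram inside the square. They also prove $O(nc^6)$ for fixed sites whose weights are drawn independently and uniformly from $c$ values.
* Har-Peled and Raichel [HR] prove $O(n\log^2 n)$ for the whole planar diagram when the weights are independently sampled or randomly permuted. This also covers fixed weights with sampled locations. Their $\Omega(n\log n)$ lower bound concerns an auxiliary overlay of unweighted cells. We know of no earlier superlinear lower bound for the diagram itself in these models.
* Bläsius et al. [BFGLR] treat uniform sites in a $d$-dimensional cube or torus with a $p$-norm. For fixed $k$ they bound the expected number of nonempty order-$k$ regions by $O(W)$. Here $W\ge n$ is the total weight in their normalization, and $W/n$ can be arbitrarily large.
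* Without weights, linear bounds hold in every fixed dimension for the ball [D] and the cube [BDMS].

### New results

**Theorem 1.** Let $K\subset\mathbb R^d$ be a convex body, and let $\mu$ be a probability distribution on $K$ whose density lies between two positive constants. Let the weights be arbitrary and the sites be independent samples from $\mu$. Then $\mathbb E\,\mathcal C=O(n)$. For each fixed $k$, the expected number of nonempty order-$k$ regions in $\mathbb R^d$ is also $O(n)$. The constants do not depend on the weights.

**Theorem 2.** For arbitrary weights and independent uniform sites in a planar convex body $K$,
$$\mathbb E V\le 2n+O_K(\sqrt n\,\log^7 n).$$

The constant $2$ is optimal. With equal weights, $V$ equals $2n-2$ minus the number of convex hull vertices, so $\mathbb EV=2n-o(n)$.

The last theorem covers three planar models:

* **(L)** The weights are fixed and the locations are i.i.d. from an arbitrary density.
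* **(W)** The locations are fixed and the weights are i.i.d.
* **(P)** Locations and weights are fixed, and are matched by a uniformly random permutation.

As in earlier work we assume general position, defined in Section 2. In (L) it holds almost surely.

**Theorem 3.** In each of (L), (W) and (P), the worst-case expected complexity is $\Theta(n\log n)$. If the weights take at most $c$ distinct values, it is $\Theta(n\min\{c,\log n\})$, with absolute constants.

The worst case is taken separately for each $n$. In (L), the lower bound uses the uniform distribution on a finite union of disks that depends on $n$. The proof of the upper bound also improves the $O(nc^6)$ bound of [FR] to $O(n\log(c+1))$.

## 2. Preliminaries

Call a weighted configuration *generic* if the following holds. Whenever the values $f_j(x)$, $j\in J$, agree and $j_0\in J$, the gradients at $x$ of the functions $f_j^2-f_{j_0}^2$, $j\in J\setminus\{j_0\}$, are linearly independent. In particular, labels have size at most $d+1$.

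Sites with a joint density are almost surely generic. Indeed, at a tie we have $x\ne p_j$, so the map $(x,p)\mapsto(f_j^2-f_{j_0}^2)_{j\in J\setminus\{j_0\}}$ is a submersion at its zeros. The parametric transversality theorem then applies.

In Theorem 3, *general position* means that the configuration is almost surely generic and has no four cocircular sites.

**Lemma 4.** In a generic configuration, $\mathcal C$ is at most $2^{d+2}$ times the number of distinct labels. A label of size $d+1$ occurs at no more than two points.

*Proof.* The locus $\Sigma_J$ where the $f_j$, $j\in J$, agree is an intersection of spheres and hyperplanes. If nonempty, it is a flat or a sphere of dimension $d+1-|J|$. This gives the second claim. It also lets us choose a point $o$ such that $|x-o|^2$ has at most two critical points on each $\Sigma_J$.

Charge each face to a point $x$ of its closure nearest to $o$, and let $J$ be the label of $x$. Near $x$ only the sites in $J$ matter, and the differences $f_j^2-f_{j_0}^2$ form part of a coordinate system. In these coordinates, the points with a given label $I\subseteq J$ form a convex cone whose closure contains $\Sigma_J$. Hence at most $2^{d+1}$ faces are charged to $x$, and $x$ is a local minimum of $|x-o|^2$ on $\Sigma_J$. ∎

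We will use the standard bound
$$\mathbb EM^r=O_r\big((1+\mathbb EM)^r\big)\tag{1}$$
for a sum $M$ of independent indicator variables.

## 3. Proof of Theorem 1

Scale so that $\operatorname{vol}K=1$, let $D=\operatorname{diam}K$, and number the sites so that $w_1\le\dots\le w_n$. We may assume that $n$ is large.

A site $i$ is *$k$-near at $x$* if fewer than $k$ sites $j$ satisfy $f_j(x)<f_i(x)$. Fix $k$ and $q$. For $A\subseteq\mathbb R^d$, let $N(A)$ count the nonempty sets of at most $q$ sites that are all $k$-near at a common point of $A$. We prove
$$\mathbb EN(K)=O(n),\qquad \mathbb EN(\mathbb R^d\setminus K)=O(n^{1-1/d}\log^{2q+1}n).\tag{2}$$
Taking $k=1$ and $q=d+1$ and applying Lemma 4 bounds $\mathbb E\,\mathcal C$. Taking $q=k$ bounds the number of order-$k$ regions.

### 3.1 Inside $K$

As in [FR], we work locally. Cover $K$ by $O(n)$ balls $B(\sigma,\gamma)$ with $\sigma\in K$ and $\gamma=n^{-1/d}$. Fix one ball, and let $M$ count the sites that are $k$-near somewhere in it. It suffices to show $\mathbb EM^q=O(1)$.

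Put
$$L_i=w_i(|p_i-\sigma|-\gamma),\qquad U_i=w_i(|p_i-\sigma|+\gamma),$$
and let $U^*$ be the $k$th smallest $U_i$. On the ball we have $L_i\le f_i\le U_i$, so every site counted by $M$ has $L_i\le U^*$.

Convexity and the density bounds give $\mu B(\sigma,3r)\le C\mu B(\sigma,r)$. If $t/w_i\ge2\gamma$, then $t/w_i+\gamma\le3(t/w_i-\gamma)$. Otherwise $t/w_i+\gamma\le3\gamma$. In both cases
$$\Pr[L_i\le t]\le C\Pr[U_i\le t]+O(1/n).$$

By continuity, choose $0=t_0<t_1<\dots<t_n$ with $\sum_i\Pr[U_i\le t_s]=s$. Then $M_s=\#\{i:L_i\le t_s\}$ has mean $O(s)$ for $s\ge1$. With $X_s=\#\{i:U_i\le t_s\}$,
$$\Pr[U^*>t_s]=\Pr[X_s<k]\le2^k\,\mathbb E2^{-X_s}\le2^ke^{-s/2}.$$
Since $U^*\le t_n$ almost surely, Cauchy–Schwarz and (1) give
$$\mathbb EM^q\le\sum_{s=1}^n\mathbb E\big[M_s^q\mathbf 1_{U^*>t_{s-1}}\big]=O\Big(\sum_{s\ge1}s^qe^{-s/4}\Big)=O(1).$$
This proves the first bound in (2). This part of the argument works for any norm.

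### 3.2 Outside $K$

For $0<\eta<1$, let $K_x(\eta)=K\cap B(x,r)$, with $r$ chosen so that this set has volume $\eta$. For $\eta\ge1$ put $K_x(\eta)=K$. The next lemma is a quantitative form of the candidate-set observation of [HR].

**Lemma 5.** Let $\Lambda=C_0\log n$, with $C_0$ a sufficiently large constant. With probability at least $1-n^{-q}$, the following event $\mathcal E$ holds: whenever a site $j$ is $k$-near at a point $x\in\mathbb R^d$,
$$\operatorname{vol}\big(K\cap B(x,|x-p_j|)\big)<\Lambda/j,$$
and hence $p_j\in K_x(\Lambda/j)$.

*Proof.* If $j$ is $k$-near at $x$, the open ball $B(x,|x-p_j|)$ contains fewer than $k$ of $p_1,\dots,p_j$, because their weights are at most $w_j$.

The claim is trivial for $j<\Lambda$. For other $j$, take $k$ disjoint blocks of $s=\lfloor j/k\rfloor$ sites among the first $j$. We use the $\varepsilon$-net theorem [HW, BEHW]: if $s\ge8/\varepsilon$, then $s$ independent samples miss some open ball of measure at least $\varepsilon$ with probability at most $2(2s+1)^{d+1}2^{-\varepsilon s/2}$. Apply it with $\varepsilon=c_1\Lambda/j$, where $c_1$ is the lower density bound. Since $\varepsilon s\ge c_1\Lambda/(2k)$, a union bound over all $j$ and all blocks completes the proof. ∎

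The following covering lemma adapts the packing method behind economic cap coverings [BL]. We need a single cover that works at all larger scales simultaneously.

**Lemma 6.** There are a constant $C_1=C_1(d)$ and a deterministic set $Y$ of $O(n^{1-1/d}\log n)$ points with the following property. For every $x\notin K$ there is $y\in Y$ such that
$$K_x(\eta)\subseteq K_y(C_1\eta)\quad\text{for all }\eta\ge1/n.$$

*Proof.* Let $x^*$ be the point of $K$ nearest to $x$, and write
$$h_x(p)=|p-x|^2-|x^*-x|^2=|p-x^*|^2+\ell_x(p).$$
The affine function $\ell_x(p)=2\langle p-x^*,x^*-x\rangle$ is nonnegative on $K$. Let $C_x(t)=\{p\in K:h_x(p)\le t\}$. Since $h_x$ is convex and vanishes at $x^*$,
$$C_x(\lambda t)\subseteq x^*+\lambda(C_x(t)-x^*)\qquad(\lambda\ge1).\tag{3}$$

*Choice of $Y$.* Define $t_x$ by $C_x(t_x)=K_x(1/n)$, and call this set $Q_x$. Since $Q_x\subseteq B(x^*,\sqrt{t_x})$, we have $t_x=\Omega(n^{-2/d})$. Divide the points $x\notin K$ into $O(\log n)$ classes. One class has $t_x\ge D^2$, and within each other class $t_x$ varies by a factor of at most $2$.

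Suppose $p\in Q_x$ has distance $\rho$ from $\partial K$. Then $Q_x$ contains the ball of radius $\rho/2$ centered at distance $\rho/2$ from $p$ towards $x$. Thus $\rho=O(n^{-1/d})$, and all the $Q_x$ lie in a boundary layer of $K$ of volume $O(n^{-1/d})$.

Let $g_x$ be the centroid of $Q_x$, and put $Z_x=(g_x+Q_x)/2\subseteq Q_x$. This set has volume $2^{-d}/n$. In each class choose a maximal family of points $y$ whose sets $Z_y$ are pairwise disjoint. The union $Y$ of these families has the required size.

*Covering.* Given $x$, there are $y\in Y$ in the same class and a point $z\in Z_x\cap Z_y$. We claim that, with $A=4d+20$,
$$C_x(\lambda t_x)\subseteq C_y(A\lambda t_y)\qquad(\lambda\ge1).\tag{4}$$

The classical centroid inclusion $-(Q_x-g_x)\subseteq d(Q_x-g_x)$ gives
$$z+\frac{Q_x-Q_x}{2(d+1)}\subseteq z+\frac{Q_x-g_x}{2}\subseteq Q_x.$$
Let $p\in C_x(\lambda t_x)$. By (3), $p-z\in2\lambda(Q_x-Q_x)$, so the point $z-(p-z)/(4(d+1)\lambda)$ lies in $K$. Nonnegativity of $\ell_y$ at that point gives
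$$\ell_y(p)\le(4(d+1)\lambda+1)\ell_y(z)\le(4d+5)\lambda t_y.$$
We also have $|p-y^*|^2\le15\lambda t_y$. This is immediate if $t_y\ge D^2$. Otherwise $t_x\le2t_y$, and
$$|p-y^*|\le|p-x^*|+|x^*-z|+|z-y^*|\le\sqrt{\lambda t_x}+\sqrt{t_x}+\sqrt{t_y}\le\sqrt{15\lambda t_y}.$$
Adding the two estimates proves (4). The same proof applies with $x$ and $y$ exchanged.

For $1/n\le\eta<1$, write $K_x(\eta)=C_x(\lambda t_x)$ with $\lambda\ge1$. Then
$$K_x(\eta)\subseteq C_y(A\lambda t_y)\subseteq C_x(A^2\lambda t_x).$$
By (3), the last set has volume at most $A^{2d}\eta$. Hence the middle set lies in $K_y(A^{2d}\eta)$, and we take $C_1=A^{2d}$. The case $\eta\ge1$ is trivial. ∎

For $y\in Y$, let $M_y=\#\{j:p_j\in K_y(C_1\Lambda/j)\}$. This is a sum of independent indicators with mean $O(\log^2n)$. On $\mathcal E$, Lemmas 5 and 6 give $N(\mathbb R^d\setminus K)\le\sum_{y\in Y}M_y^q$. Off $\mathcal E$ we use $N\le n^q$. Now (1) gives the second bound in (2), which proves Theorem 1. ∎

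## 4. Proof of Theorem 2

The constant $2$ comes from the following inequality.

**Lemma 7.** Choose independent uniform points on three concentric circles of radii $a,b,c$. The area $\Delta$ of the triangle they span satisfies
$$\mathbb E\Delta\le\frac{a^2+b^2+c^2}{2\pi}.$$

*Proof.* Put $\Phi(a,b,c)=2\pi\,\mathbb E\Delta$, a symmetric function. First let $b\le c$, with $a$ arbitrary.

Parametrize the line through the last two points by its normal angle $\phi\in[0,\pi)$ and its signed distance $h\in(-b,b)$ from the center. The polar angles of the two points are $\phi\pm\arccos(h/b)$ and $\phi\pm\arccos(h/c)$. Put $s_b=\sqrt{b^2-h^2}$ and $s_c=\sqrt{c^2-h^2}$.

The distance $L$ between the two points is $s_b+s_c$ for two of the four sign choices, and $s_c-s_b$ for the other two. The Jacobian from $(\phi,h)$ to the polar angles is $L/(s_bs_c)$. The area of the triangle is $\frac12L|h-a\cos\psi|$, where $\psi$ is an independent uniform angle. The four values of $L^2$ sum to $4(s_b^2+s_c^2)$, so
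$$\Phi(a,b,c)=\mathbb E_\psi\int_{-b}^b\Big(\frac{s_b}{s_c}+\frac{s_c}{s_b}\Big)|h-a\cos\psi|\,dh.\tag{5}$$

We have $\int_{-b}^b|h-y|\,dh\le b^2+y^2$ for every $y$, with equality for $|y|\le b$. Hence
$$\Phi(a,b,b)\le a^2+2b^2\quad\text{for all }a,b.\tag{6}$$

Now assume $a\le b\le c$, and put
$$G(y)=\int_{-b}^b\Big(\frac{s_b}{s_c}+\frac{s_c}{s_b}-2\Big)|h-y|\,dh.$$
This function is even and convex, so it is nondecreasing in $|y|$. By (5), $\Phi(a,b,c)-a^2=2b^2+\mathbb EG(a\cos\psi)$, which is nondecreasing for $a\in[0,b]$. Symmetry and (6) now give
$$\Phi(a,b,c)-a^2\le\Phi(b,b,c)-b^2=\Phi(c,b,b)-b^2\le b^2+c^2.\qquad∎$$

Keep the conventions of Section 3, with $d=2$, $k=1$ and $q=3$. By (2) and Lemma 4, the expected number of vertices outside $K$ is $O(\sqrt n\log^7n)$. It remains to count the vertices in $K$.

### 4.1 The density of vertices

Fix $x\in K$. Let $T_i=f_i(x)^2$ have distribution function $F_i$ and density $g_i$. Then
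$$g_i(t)=a_i\alpha_i(t),\qquad a_i=\pi/w_i^2,$$
where $\alpha_i(t)$ is the fraction of the circle of radius $\sqrt t/w_i$ about $x$ that lies in $K$. By convexity $\alpha_i$ is nonincreasing, so
$$t\,g_i(t)\le F_i(t).\tag{7}$$

For $i<j<l$ we use a weighted version of the usual change of variables for Voronoi vertices (compare [D]):
$$p_s=x+\frac{\sqrt t}{w_s}u_s,\qquad u_s=(\cos\theta_s,\sin\theta_s),\qquad s\in\{i,j,l\}.$$
In the frames $(u_s,u_s^\perp)$, the three angular derivatives contribute $t^{3/2}/(w_iw_jw_l)$ to the Jacobian. The radial differentials are $\langle u_s,dx\rangle+dt/(2w_s\sqrt t)$. The absolute Jacobian is therefore $t\Delta/(w_iw_jw_l)^2$, where $\Delta$ is the area of the triangle with vertices $w_su_s$.

Let $\chi_s$ be the indicator of $p_s\in K$, and put $S_{ijl}=\prod_{s\notin\{i,j,l\}}(1-F_s)$. By the area formula, the expected number of vertices with label $\{i,j,l\}$ has the following density in their position $x$ and squared weighted distance $t$:
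$$\rho_{ijl}(x,t)=8a_ia_ja_l\,t\;\mathbb E_\theta[\Delta\chi_i\chi_j\chi_l]\;S_{ijl}(t).\tag{8}$$
Here the three angles are independent and uniform. Call such a vertex *regular* if $B(x,\sqrt t/w_j)\subseteq K$, where $j$ is the middle index.

### 4.2 Regular vertices

For a regular vertex, $\chi_j=\chi_l=1$ for all angles, so $g_j=a_j$ and $g_l=a_l$. By rotation invariance, $\mathbb E[\Delta\mid\theta_i]$ does not depend on $\theta_i$. Lemma 7 gives
$$\mathbb E_\theta[\Delta\chi_i]\le\frac{\alpha_i}{2}\Big(\frac1{a_i}+\frac1{a_j}+\frac1{a_l}\Big).$$
Consequently
$$\rho_{ijl}\le4t\,(g_ig_j+g_ig_l+g_jg_l)\,S_{ijl}.$$

Sum this over all triples and integrate over $t$. Written as a sum over *ordered* triples of distinct indices, the result is
$$2\sum_l\sum_{i\ne l}\int_0^\infty t\,g_i\sum_{j\ne i,l}g_jS_{ijl}\,dt.$$
The innermost sum is the density of $\min_{s\ne i,l}T_s$. By (7), the expression is at most
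$$2\sum_l\sum_{i\ne l}\Pr\Big[T_i<\min_{s\ne i,l}T_s\Big]=2n.$$
Since $K$ has area $1$, the expected number of regular vertices is at most $2n$.

### 4.3 Irregular vertices

The complement of $\mathcal E$ contributes $O(1)$ to the expectation. For $x\in K$ and $r\le D$, convexity gives $\operatorname{area}(K\cap B(x,r))\ge(r/D)^2$. Put $r_j=D\sqrt{\Lambda/j}$. On $\mathcal E$, an irregular vertex in $K$ with label $i<j<l$ therefore satisfies
$$\sqrt t/w_j\le r_j,\qquad\sqrt t/w_l\le r_l,\qquad\operatorname{dist}(x,\partial K)\le r_j.\tag{9}$$

We bound the unconditional expected number of vertices satisfying (9). We have $\Delta\le\frac12(w_i+w_j)(w_i+w_l)\le2w_jw_l$, so (8) gives
$$\rho_{ijl}\le16\pi^2\frac{t}{w_jw_l}\,g_iS_{ijl}\le16\pi^2r_jr_l\,g_iS_{ijl}.$$
For fixed $j$ and $l$, we have $\sum_i\int g_iS_{ijl}\,dt\le1$. The admissible points $x$ lie in a set of area $O(r_j)$. The total is therefore
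$$O\Big(\sum_{j<l}r_j^2r_l\Big)=O(\sqrt n\log^{5/2}n).$$
This proves Theorem 2. ∎

## 5. Theorem 3: the upper bound

Conditioning on the set of locations and the multiset of weights reduces (L) and (W) to (P). So let $w_1\le\dots\le w_n$, and let $p_1,\dots,p_n$ be a uniformly random ordering of the sites. Put $m_j=\#\{i:w_i\le w_j\}$.

**Proposition 8.** In model (P), $\;\mathbb E\,\mathcal C=O\big(n\sum_{j=1}^n1/m_j\big)$.

*Proof.* Call $j<l$ *adjacent* if both belong to the label of some point $x$. In that case the closed disk centered at $x$ with $p_j$ on its boundary contains $p_l$, and its interior contains none of $p_1,\dots,p_{m_j}$. Shrink this disk towards $p_j$ until $p_l$ is on its boundary. This shows that $p_jp_l$ is an edge of the unweighted Delaunay graph of
$$Q=\{p_1,\dots,p_{m_j}\}\cup\{p_l\}.$$

That graph is planar, so it has at most $3(|Q|-1)$ edges. Given the set $Q$, the pair $\{p_j,p_l\}$ is uniformly distributed among its pairs. Hence $j$ and $l$ are adjacent with probability at most $6/|Q|\le6/m_j$. The number $A$ of adjacent pairs satisfies
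$$\mathbb EA\le6n\sum_j1/m_j.$$

Next we show $V\le6A$. Fix $l$. For each adjacent $j<l$, the region $\{f_j<f_l\}$ is an open half-plane or the exterior of a disk, and its closure avoids $p_l$. Inversion about $p_l$ turns these regions into disks. A Voronoi vertex whose largest index is $l$ becomes a vertex of the boundary of their union. The boundary of a union of $s$ disks has at most $6s$ vertices [KLPS]. Summing over $l$ gives $V\le6A$.

There are thus at most $n+7A$ labels, and Lemma 4 completes the proof. ∎

Since $m_j\ge j$, the sum $\sum_j1/m_j$ is at most $1+\ln n$. Each group of equal weights contributes at most $1$, so the sum is also at most $c$. This proves the upper bounds in Theorem 3.

**Corollary 9.** For fixed sites in general position, with weights drawn independently and uniformly from $c$ values, $\mathbb E\,\mathcal C=O(n\log(c+1))$.

*Proof.* Suppose a given site receives the $r$th smallest value. The number of sites of at most that weight is then distributed as $1+\operatorname{Bin}(n-1,r/c)$, whose reciprocal has mean at most $c/(nr)$. Hence $\mathbb E\sum_j1/m_j\le\sum_{r=1}^c1/r$. ∎

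## 6. Theorem 3: the lower bound

**Proposition 10.** Let $m=2^H\ge8$ and $n\ge3\cdot64^m$. There are a finite union of disks $\Omega$ and a distribution $\nu$ on $m$ weights with the following property. If $n$ locations are uniform in $\Omega$ and $n$ weights are drawn from $\nu$, all independently, then $\mathbb EV\ge nm/16$.

These configurations are almost surely in general position. By averaging we may fix the weights, or the locations, or both unordered collections. This gives the same lower bound in (L), (W) and (P). To deduce Theorem 3, let $m$ be the largest power of two not exceeding $\min\{c,\log_{64}(n/3)\}$. If that minimum is less than $8$, the bound $\mathcal C\ge n$ suffices.

The construction has a tiny *core* near the origin and $n$ *guard* positions. The core produces $\Omega(m)$ thin regions near a circle, and every occupied guard position cuts across all of them. A core site that receives an unexpectedly small weight can destroy other regions. We organize the core as a binary tree so that this damage stays inside one subtree.

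### 6.1 Guards

For $x=(x_1,x_2)\ne0$ let $u(x)=2x_1/|x|^2$. Let $\Gamma$ be the unit circle centered at $(1,0)$. Then $u=1$ on $\Gamma\setminus\{0\}$, and $u<1$ outside $\Gamma$.

Choose distinct points $y_1,\dots,y_n\in\Gamma\setminus\{0\}$. Let $b_r$ be the reflection of the origin in the tangent to $\Gamma$ at $y_r$, so that this tangent is the bisector of $0$ and $b_r$. The point $y_r$ lies strictly on the origin's side of every other tangent.

We can therefore choose a short segment $I_r$ of the $r$th tangent, starting at $y_r$, and a number $\tau_0>0$, such that the rectangles
$$R_r=\{y+\tau b_r:y\in I_r,\ |\tau|\le\tau_0\}$$
are pairwise disjoint, avoid the origin, and satisfy
$$|x|<|x-b_{r'}|\qquad(x\in R_r,\ r'\ne r).\tag{10}$$
Fix $0<\kappa\le1/4$ such that $u(I_r)\supseteq[1-2\kappa,1]$ for every $r$.

### 6.2 The core and the distributions

Regard $0,\dots,m-1$ as the leaves, in order, of a complete binary tree of height $H$. Let $h(i,j)$ be the height of the lowest common ancestor of $i$ and $j$, where leaves have height $0$.

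Define scales by $\lambda_H=1/2$ and $\lambda_h=\kappa\lambda_{h+1}^2/10$. For $j=\sum_{h=1}^Hj_h2^{h-1}$ in binary, put
$$s_j=\sum_{h=1}^Hj_h\lambda_h,\qquad\varepsilon_j=-s_j+\kappa s_j^2.$$
The $s_j$ increase with $j$ and lie in $[0,1]$. For $i\ne j$,
$$\tfrac12\lambda_{h(i,j)}\le|s_i-s_j|\le2\lambda_{h(i,j)}.\tag{11}$$

Put $e_0=0$ and $e_j=e_{j-1}+h(j-1,j)$. Each internal node is the lowest common ancestor of exactly one pair of consecutive leaves, so
$$e_{m-1}=\sum_{h=1}^Hh\,m2^{-h}\le2m.$$
Let
$$Z=\sum_j8^{-e_j}\le\frac87,\qquad\nu_j=\frac{8^{-e_j}}Z,\qquad\mu_i=\frac1{n\nu_i}.$$
Then $\sum_i\mu_i\le(8/7)^2\,64^m/n\le1/2$.

Finally, let $\delta>0$ be sufficiently small in terms of all the preceding choices. Give mass $\mu_i$ to the core position $(-\delta s_i,0)$, and divide the remaining mass equally among $b_1,\dots,b_n$. Replace each position of mass $\beta$ by a disk of radius $\delta^2\sqrt\beta$ about it. These disks are disjoint, and the uniform distribution on their union $\Omega$ gives them the prescribed masses. The distribution $\nu$ gives probability $\nu_j$ to the weight $\sqrt{1+\delta\varepsilon_j}$.

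A site has *type $(i,j)$* if it lies in core disk $i$ and has the weight with index $j$. The expected number of such sites is $n\mu_i\nu_j=8^{e_i-e_j}$.

### 6.3 Many leaves survive

Call an internal node *bad* if it is the lowest common ancestor of some $i<j$ for which a site of type $(i,j)$ exists. Call a leaf $l$ *good* if a site of type $(l,l)$ exists and no ancestor of $l$ is bad. Let $G$ be the number of good leaves.

Consider a node of height $h$ whose right subtree starts at leaf $j^*$. For $i$ in its left subtree and $j$ in its right subtree,
$$e_j-e_i\ge h+(j^*-1-i)+(j-j^*).$$
So the node is bad with probability at most $(8/7)^28^{-h}$. A site of type $(l,l)$ exists with probability $1-(1-1/n)^n\ge1-1/e$. Therefore
$$\mathbb EG\ge m\Big(1-\frac1e-\frac{64}{49}\sum_{h\ge1}8^{-h}\Big)>\frac{2m}5.\tag{12}$$

**Lemma 11.** Let $l$ be good and put $u_l=1-2\kappa s_l$. Among the types that occur, $(l,l)$ is the unique minimizer of $\varepsilon_j+s_iu_l$.

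*Proof.* Direct expansion gives
$$(\varepsilon_j+s_iu_l)-(\varepsilon_l+s_lu_l)=\kappa(s_j-s_l)^2+(s_i-s_j)u_l.$$
Since $1/2\le u_l\le1$, this is positive if $i>j$, or if $i=j\ne l$.

Suppose $i<j$, and let $h=h(i,j)$. The lowest common ancestor of $i$ and $j$ is bad, so it is not an ancestor of $l$. Hence $h(j,l)\ge h+1$. By (11), the difference is at least
$$\kappa\lambda_{h+1}^2/4-2\lambda_h=\kappa\lambda_{h+1}^2/20>0.\qquad∎$$

### 6.4 Counting vertices

**Lemma 12.** If guard disk $r$ contains a site, then $R_r$ contains at least $G-1$ vertices.

*Proof.* Assume $G\ge2$. The error terms below are uniform over all outcomes and over the fixed rectangles, as $\delta\to0$.

A core site has $f^2=|x|^2+O(\delta)$, and a site in guard disk $r'$ has $f^2=|x-b_{r'}|^2+O(\delta)$. Both estimates hold in the $C^1$ norm. By (10), only core sites and sites in guard disk $r$ can be nearest in $R_r$.

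At $x=y+\tau b_r$ we have $|x|^2-|x-b_r|^2=2\tau|b_r|^2$. So for every core site and every site in guard disk $r$, the difference of their functions $f^2$ is strictly increasing in $\tau$. It follows that
$$\min_{\text{core}}f^2-\min_{\text{guard }r}f^2$$
is continuous, is strictly increasing in $\tau$, and equals $2\tau|b_r|^2+O(\delta)$. Its zero set in $R_r$ is a continuous simple arc
$$x(y)=y+\tau(y)b_r,\qquad y\in I_r,\qquad\tau(y)=O(\delta).$$
At every point of this arc, the label contains a guard site and all the nearest core sites.

For a core site of type $(i,j)$,
$$\frac{f(x(y))^2}{|x(y)|^2}=1+\delta\big(\varepsilon_j+s_iu(y)\big)+O(\delta^2).$$
For each good leaf $l$, mark a point $x(y)$ with $u(y)=u_l$. The positive differences in Lemma 11 belong to a finite set that does not depend on $\delta$. So for small $\delta$, all nearest core sites at this mark have type $(l,l)$.

By connectedness, strictly between any two consecutive marks there is a point of the arc with nearest core sites of two different types. Its label also contains a guard site, so it is a vertex. ∎

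Let $X$ be the number of occupied guard disks. Each guard disk has mass at least $1/(2n)$, so $\mathbb EX\ge(1-e^{-1/2})n>0.39n$. Moving one site changes $X$ by at most $1$, so the bounded differences inequality gives $\Pr[X<n/4]\le e^{-n/30}$. By Lemma 12, (12), and $G\le m$,
$$\mathbb EV\ge\frac n4\Big(\mathbb EG-1-m\Pr[X<n/4]\Big)\ge\frac n4\Big(\frac{2m}5-1-me^{-n/30}\Big)\ge\frac{nm}{16}.$$
This proves Proposition 10 and completes the proof of Theorem 3. ∎
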